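\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ncm}{\overline{\langle\mu\rangle}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calE}{\mathcal{E}}

\title{Compact Invariant Random Subgroups via Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Cohen, Gl\"ockner, Goffer and Lederle on almost surely compact invariant random subgroups. A conjugation-invariant random walk takes the place of structure theory. In the ergodic case, the proof yields a compact normal closure in all real Lie groups, all $p$-adic Lie groups and all compactly generated groups. In an arbitrary locally compact second-countable group it yields a locally elliptic normal closure.
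\end{abstract}

\section{Introduction}

Throughout, $G$ is a locally compact second-countable (\emph{lcsc}) group and $\Sub(G)$ is its Chabauty space of closed subgroups. A Borel probability measure $\mu$ on $\Sub(G)$ that is preserved by conjugation is called an \emph{invariant random subgroup} (IRS) \cite{AGV}. Among the closed subgroups of $G$ containing $\mu$-almost every $H\in\Sub(G)$ there is a least one. It is normal, and is called the \emph{normal closure} $\ncm$.

Amenability passes from a random subgroup to its normal closure, by a theorem of Bader--Duchesne--L\'ecureux \cite{BDL}. Cohen--Gl\"ockner--Goffer--Lederle \cite{CGGL} studied the corresponding problem for \emph{compact IRSs}, those for which almost every $H$ is compact. They treated several classes of groups, each by a different method. Here we obtain their main results from a single averaging lemma.

Two radicals appear in the statements. The \emph{polycompact radical} $\calW(G)$ consists of the elements lying in some compact normal subgroup. The \emph{locally elliptic radical} $\calE(G)$ is the largest closed normal subgroup that is \emph{locally elliptic}, meaning that each of its compact subsets generates a relatively compact subgroup.

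We begin with \cite[Theorem 1.1]{CGGL}. Lie groups may have countably many components.

\begin{theorem}\label{thm:real}
Every ergodic compact IRS of a real Lie group has compact normal closure.
\end{theorem}

The proof in \cite{CGGL} rests on the countability of conjugacy classes of compact subgroups \cite{Palais}, on the theorem of \cite{BDL}, on the cocompactness of cofinite subgroups of amenable Lie groups \cite{BCGM}, and on a lemma of U\v{s}akov--Wang type. Our proof uses none of these. Its only input from Lie theory is that a closed subgroup has open identity component.

With a little more work, the same method gives the following.

\begin{theorem}\label{thm:padic-cg}
Suppose that $G$ is compactly generated, or that $G$ is a $p$-adic Lie group. Then every ergodic compact IRS of $G$ has compact normal closure.
\end{theorem}

In \cite[Theorem 1.2(ii)]{CGGL} this is shown for $p$-adic Lie groups that are compactly generated or algebraic, using Willis' theory \cite{Willis} and theorems of Parreau \cite{Parreau} and Sit \cite{Sit}. The case of a general compactly generated group is \cite[Question 1.5]{CGGL}. From that case we recover \cite[Theorem 1.3]{CGGL}, without using boundary actions.

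\begin{theorem}\label{thm:hyp}
If $G$ is compactly generated and is hyperbolic or infinitely ended, then $\calW(G)$ is compact and contains the normal closure of every compact IRS.
\end{theorem}

Some hypothesis on $G$ is necessary for compactness, by \cite[Example 1.4]{CGGL}. Our last statement concerns what survives in general. For $g\in G$, let $\lev(g)$ be the set of $x\in G$ for which $\{g^nxg^{-n}\mid n\in\mathbb Z\}$ is relatively compact.

\begin{theorem}\label{thm:general}
Let $\mu$ be a compact IRS of an lcsc group $G$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:E} We have $\ncm\le\calE(G)$.
\item\label{it:lev} If $G$ is totally disconnected, then $\ncm\le\lev(g)$ for all $g\in G$.
\end{enumerate}
\end{theorem}

Part \ref{it:E} extends \cite[Theorem 1.2(i)]{CGGL} beyond $p$-adic Lie groups and answers the second half of \cite[Question 1.6]{CGGL}; we do not address the first half. Part \ref{it:lev} is \cite[Theorem 1.8]{CGGL}.

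The idea of the proof is as follows. The group $N=\ncm$ carries a conjugation-invariant probability measure, and the associated random walk flattens every bounded uniformly continuous function. Suppose that $N$ is compactly generated. The increments of a smoothed word length are such functions, so under the walk the word length becomes nearly affine. Since $N$ is topologically generated by compact subgroups, its slope must in fact tend to zero. On the other hand, averaging against a fixed probability measure cannot change the slope of word length at infinity. Hence word length is bounded and $N$ is compact. It then remains to see that $N$ is compactly generated, which for real Lie groups is a short count.

Several ingredients come from earlier work. The measure $\rho$ in Lemma~\ref{lem:admissible}, the count in Lemma~\ref{lem:count} and the passage to open subgroups in Section~\ref{sec:reduction} all have counterparts in \cite{CGGL}; we prove what we need of them. Lemma~\ref{lem:averaging} is a Choquet--Deny theorem \cite{CD} for central measures, proved by a continuous-time form of Foguel's argument with commuting measures \cite{Foguel1,Foguel2}. The last step of Proposition~\ref{prop:criterion} adapts Ollivier's $L^1$ Bonnet--Myers argument \cite{Ollivier} to walks without a first moment. For discrete groups that proposition amounts to Dietzmann's lemma, whose classical topological versions are due to U\v{s}akov \cite{Usakov} and Wang \cite{Wang}. Conjugation-invariant measures on Lie and algebraic groups were studied by structural methods in \cite{GM,Sit}.

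\section{Preliminaries}

Recall that $H_i\to H$ in $\Sub(G)$ exactly when every point of $H$ is a limit of points $h_i\in H_i$, and every cluster point of such a sequence $(h_i)$ lies in $H$. We write $m_H$ for the Haar probability measure of a compact subgroup $H$, and $N^0$ for the identity component of a group $N$. An element is \emph{elliptic} if it lies in a compact subgroup.

\begin{definition}
A closed normal subgroup $N$ of $G$ is \emph{admissible} if its elliptic elements generate a dense subgroup of $N$, and $N=\supp\nu$ for some Borel probability measure $\nu$ invariant under conjugation by $G$.
\end{definition}

\begin{lemma}\label{lem:admissible}
The normal closure $N$ of a compact IRS $\mu$ is admissible.
\end{lemma}

\begin{proof}
The closed subgroup generated by the elliptic elements of $N$ contains almost every $H$, so it equals $N$.

For compact $C\subseteq G$, the map $H\mapsto m_H$ is weak-$*$ continuous on the closed set $\{H\mid H\subseteq C\}$. Indeed, if $H_i\to H$ in this set, then any limit point of $(m_{H_i})$ is an $H$-invariant probability measure carried by $H$, hence is $m_H$. Countably many such closed sets exhaust the compact subgroups. We may therefore define
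\[
\rho=\int m_H\,d\mu(H),
\]
a symmetric, conjugation-invariant probability measure carried by $N$. The open set $G\setminus\supp\rho$ is $m_H$-null for almost every $H$, and so is disjoint from almost every $H$. Thus $\supp\rho$ topologically generates $N$, and $\nu=\sum_{k\ge1}2^{-k}\rho^{*k}$ has support $N$.
\end{proof}

Let $N$ be admissible, with measure $\nu$. We write convolution of finite measures on $N$ as a product, identify $x\in N$ with $\delta_x$, and use the total variation norm. Conjugation invariance says that $x\nu=\nu x$ for all $x\in N$. Integrating over $x$, we see that $\nu$ commutes with every finite measure on $N$. The same holds for the conjugation-invariant probability measures
\[
\nu_t=\exp\bigl(t(\nu-1)\bigr)=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\,\nu^k\qquad(t>0).
\]
Suppose that $N$ acts on a Banach space $E$ by linear isometries, with continuous orbit maps. Then a finite measure $\alpha$ acts by $\alpha\xi=\int x\xi\,d\alpha(x)$, and $\|\alpha\xi\|\le\|\alpha\|\,\|\xi\|$.

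\begin{lemma}\label{lem:averaging}
For all $x\in N$ and $\xi\in E$, we have $\|\nu_t(x-1)\xi\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose an open neighbourhood $V$ of $x$ in $N$ with $\|y\xi-x\xi\|\le\epsilon$ for $y\in V$. Then $a=\nu(V)>0$. Write $\nu=a\sigma+\tau$, where $\sigma$ is a probability measure on $V$ and $\tau$ is a positive measure of mass $1-a$. Since $\sigma$ commutes with $\nu$, it commutes with $\tau$. Hence $\nu_t$ is the product of the probability measure $\exp(t(\tau-(1-a)))$ with $\exp(r(\sigma-1))$, where $r=at$.

Let $p_k=e^{-r}r^k/k!$ be the Poisson weights, which have mean and variance $r$. Since $p_{k-1}=p_kk/r$, the Cauchy--Schwarz inequality gives
\[
\|\nu_t(\sigma-1)\|\le\|\exp(r(\sigma-1))(\sigma-1)\|
=\Bigl\|\sum_{k\ge0}p_k\,\frac{k-r}{r}\,\sigma^k\Bigr\|\le\frac1{\sqrt r}.
\]
As $\|x\xi-\sigma\xi\|\le\epsilon$, we obtain $\|\nu_t(x-1)\xi\|\le\epsilon+\|\xi\|/\sqrt{at}$.
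\end{proof}

\section{Real Lie groups}

Theorem~\ref{thm:real} follows from two statements that are valid in any lcsc group. The first is the main step of the paper.

\begin{proposition}\label{prop:criterion}
A compactly generated admissible subgroup $N$ is compact.
\end{proposition}

\begin{proof}
Let $S$ be a compact symmetric identity neighbourhood generating $N$, and let $|\cdot|$ be the associated word length. Let $N$ act on functions by $(x\xi)(y)=\xi(x^{-1}y)$. We take $E$ to be the space of bounded functions on $N$ whose orbit map is continuous for the supremum norm $\|\cdot\|$.

\emph{Step 1: smoothing the word length.} Let $\phi$ be a probability density for left Haar measure on $N$, supported in $S$, and put
\[
F(y)=\int\phi(z)\,|z^{-1}y|\,dz,\qquad b(x)=xF-F .
\]
The function $F$ differs from $|\cdot|$ by at most $1$, so $\|b(x)\|\le|x|+2$. For $x\in S$, the function $x\phi-\phi$ has integral zero and is supported in $S^2$. Therefore
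\[
|b(x)(y)|=\Bigl|\int(x\phi-\phi)(z)\bigl(|z^{-1}y|-|y|\bigr)\,dz\Bigr|\le2\|x\phi-\phi\|_{L^1},
\]
and $\|b(x)\|\to0$ as $x\to1$. The identity $b(xy)=b(x)+xb(y)$ now shows that $b$ is norm continuous and takes values in $E$.

\emph{Step 2: the averaged increments tend to zero.} Set
\[
\ell_t(x)=\|\nu_tb(x)\|,\qquad \ell(x)=\limsup_{t\to\infty}\ell_t(x)\le\|b(x)\|.
\]
Because $\nu_t$ commutes with $x$, we have
\begin{equation}\label{eq:cocycle}
\nu_tb(xy)=\nu_tb(x)+x\,\nu_tb(y).
\end{equation}
So each $\ell_t$ is subadditive and symmetric, and $|\ell_t(xy)-\ell_t(x)|\le\|b(y)\|$. These properties pass to $\ell$, whose zero set is therefore a closed subgroup. Taking $y=x$ in \eqref{eq:cocycle} gives
\[
\nu_tb(x^2)=2\nu_tb(x)+\nu_t(x-1)b(x).
\]
The last term tends to zero by Lemma~\ref{lem:averaging}, so $\ell(x^2)=2\ell(x)$. Being continuous, $\ell$ is bounded on each compact subgroup, and so it vanishes on every elliptic element. By admissibility, $\ell=0$.

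The functions $\ell_t$ are equicontinuous, so they tend to zero uniformly on $S$. Fix $t$ with $\ell_t\le\frac12$ on $S$. Subadditivity yields
\begin{equation}\label{eq:half}
\ell_t(x)\le\tfrac12|x|\qquad\text{for all }x\in N.
\end{equation}

\emph{Step 3: the slope at infinity.} Suppose that $|x_n|\to\infty$ for some sequence in $N$. Evaluating the function $\nu_tb(x_n)$ at the identity, we get
\[
\frac{\ell_t(x_n)}{|x_n|}\ \ge\ \int\frac{F(x_n^{-1}z^{-1})-F(z^{-1})}{|x_n|}\,d\nu_t(z).
\]
The numerator has absolute value at most $|x_n|+2$, and it differs from $|x_n|$ by at most $2|z|+2$. By dominated convergence the integral tends to $1$, which contradicts \eqref{eq:half}. Hence $N=S^k$ for some $k$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\mu$ be an ergodic compact IRS of $G$ and $N=\ncm$. If $N$ has a compactly generated open subgroup $O$ that is normal in $G$, then $N$ is compact.
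\end{lemma}

\begin{proof}
The group $N/O$ is countable and discrete. So $H\mapsto HO/O$ is a $G$-equivariant Borel map from the compact subgroups of $N$ to the countable set of finite subgroups of $N/O$. Some value is taken with positive probability. Its $G$-conjugates are all taken with the same probability, so they are finite in number, and by ergodicity their total probability is $1$. Thus $O$ and finitely many further elements of $N$ generate a subgroup containing almost every $H$. This subgroup is open in $N$, hence closed, hence equal to $N$. So $N$ is compactly generated, and Lemma~\ref{lem:admissible} and Proposition~\ref{prop:criterion} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The closed subgroup $N=\ncm$ is a Lie group, so $N^0$ is open in $N$. It is normal in $G$, and it is compactly generated because it is connected. Apply Lemma~\ref{lem:count} with $O=N^0$.
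\end{proof}

\section{Totally disconnected groups}

For Theorem~\ref{thm:padic-cg} we again look for a subgroup $O$ as in Lemma~\ref{lem:count}. In the next three statements, $N$ is a totally disconnected admissible subgroup of $G$. By van Dantzig's theorem, $N$ has a compact open subgroup.

\begin{lemma}\label{lem:exhaust}
Every compact subset of $N$ lies in a compact open subgroup of $N$.
\end{lemma}

\begin{proof}
Fix a compact open subgroup $K\le N$, and consider the subgroups $M$ generated by $K$ and finitely many elliptic elements of $N$. Each $M$ is open and compactly generated. It is admissible as a subgroup of itself, for the measure $\nu|_M/\nu(M)$. So $M$ is compact by Proposition~\ref{prop:criterion}. These subgroups form a directed family. Their union is an open and dense subgroup, hence is all of $N$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $V_i\le K_i$, for $1\le i\le r$, be compact open subgroups of $N$. There is a compact open subgroup $U\le N$, containing every $K_i$, such that
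\[
K_i\subseteq V_iU'\qquad\text{for all $i$ and all $G$-conjugates $U'$ of $U$.}
\]
\end{lemma}

\begin{proof}
The measure $e_i=m_{V_i}-m_{K_i}$ satisfies $e_i^2=e_i$. It is the average of $(1-x)m_{V_i}$ as $x$ runs over representatives of the finite set $K_i/V_i$, and $m_{V_i}\in L^1(N)$. Lemma~\ref{lem:averaging}, applied to $E=L^1(N)$, gives a $t$ with $\|\nu_te_i\|<\frac12$ for all $i$. By Lemma~\ref{lem:exhaust}, there is a compact open subgroup $U\le N$ containing every $K_i$ and satisfying $\nu_t(U)\ge\frac34$.

Let $U'$ be a $G$-conjugate of $U$, and let $N$ act on $\ell^1(N/U')$. The stabiliser of each point $y\in N/U'$ is a $G$-conjugate of $U$, so it has $\nu_t$-measure at least $\frac34$. Hence $\|\nu_t\delta_y-\delta_y\|\le\frac12$, and consequently $\|\nu_t\eta-\eta\|\le\frac12\|\eta\|$ for all $\eta\in\ell^1(N/U')$. A nonzero $\eta$ in the image of $e_i$ would satisfy $\eta=e_i\eta$, and then
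\[
\|\eta\|\le\|\eta-\nu_t\eta\|+\|\nu_te_i\eta\|<\|\eta\|,
\]
which is absurd. So $e_i$ acts as zero. Applying it to the point mass at the coset $U'$, we find that $V_i$ and $K_i$ have the same orbit through that coset. That is, $V_iU'=K_iU'$.
\end{proof}

\subsection{Compactly generated groups}

\begin{proposition}\label{prop:normalised}
Let $K\le N$ be a compact open subgroup and let $S\subseteq G$ be compact. Then $K$ is contained in a compact open subgroup of $N$ that is normalised by $S$.
\end{proposition}

\begin{proof}
We may assume that $S$ is symmetric and contains $1$. As $K$ is compact and open in $N$, its normaliser is open in $G$. So there are only finitely many subgroups $K_s=sKs^{-1}$ with $s\in S$. Let $U$ be given by Lemma~\ref{lem:pairs} for the pairs $K\cap K_s\le K_s$; in particular $K\le U$.

If a conjugate $U'$ of $U$ contains $K$, then $K_s\subseteq(K\cap K_s)U'=U'$ for every $s\in S$. This says that $s^{-1}U's$ contains $K$ too. By induction, $K\le gUg^{-1}$ for all $g\in\langle S\rangle$. The intersection of these conjugates is the required subgroup.
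\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic-cg}, compactly generated case]
Let $\mu$ be an ergodic compact IRS and $N=\ncm$. The totally disconnected group $N/N^0$ is admissible in $G/N^0$, since we can push forward both $\nu$ and the elliptic elements. Apply Proposition~\ref{prop:normalised} with $S$ a compact generating set of $G/N^0$. We obtain a compact open subgroup $O/N^0$ of $N/N^0$ that is normal in $G/N^0$. Being connected-by-compact, $O$ is compactly generated, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:nonergodic}
If $G$ is compactly generated, then $\ncm\le\overline{\calW(G)}$ for every compact IRS~$\mu$.
\end{corollary}

\begin{proof}
Almost every ergodic component of $\mu$ is a compact IRS. By the case just proved, it gives full measure to the closed set $\Sub(\overline{\calW(G)})$. Hence so does $\mu$.
\end{proof}

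\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{it:lev}]
Let $x\in\ncm$ and $g\in G$. By Lemma~\ref{lem:exhaust} and Proposition~\ref{prop:normalised} with $S=\{g\}$, the element $x$ lies in a compact subgroup normalised by $g$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-adic Lie groups}

We use three textbook facts, all found in \cite[Chapters 1, 8 and 9]{DDMS}. Closed subgroups of $p$-adic Lie groups are $p$-adic Lie groups. Every $p$-adic Lie group has an open subgroup that is a topologically finitely generated pro-$p$ group. Such a pro-$p$ group has only finitely many maximal proper open subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:padic-cg}, $p$-adic case]
Let $\mu$ be an ergodic compact IRS and $N=\ncm$. Choose a compact open subgroup $K\le N$ with finitely many maximal proper open subgroups $V_1,\dots,V_r$. Let $U$ be given by Lemma~\ref{lem:pairs} for the pairs $V_i\le K$. For every $G$-conjugate $U'$ of $U$ and every $i$, we have $K=V_i(K\cap U')$. So the open subgroup $K\cap U'$ of $K$ lies in no $V_i$, and must equal $K$. Thus $O=\bigcap_{g\in G}gUg^{-1}$ contains $K$. It is compact, open in $N$ and normal in $G$, and we conclude by Lemma~\ref{lem:count}.
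\end{proof}

The rational points of an algebraic group over a local field of characteristic zero form a real or $p$-adic Lie group. The algebraic case of \cite{CGGL} therefore needs no separate argument.

\section{Hyperbolic and infinitely ended groups}

In view of Corollary~\ref{cor:nonergodic}, Theorem~\ref{thm:hyp} reduces to the compactness of $\calW(G)$. This is well known, and we recall the argument.

Let $X$ be the Cayley graph of $G$ for a compact symmetric generating identity neighbourhood, with metric $d(g,h)=|g^{-1}h|$ on vertices. The group $G$ is hyperbolic, or infinitely ended, when $X$ is; see \cite{CCMT} for the equivalent definition of hyperbolicity by actions. We use the following form of \cite[Lemma III.$\Gamma$.3.3]{BH}. If $Y$ is a nonempty bounded subset of a $\delta$-hyperbolic geodesic space and $r_Y$ is its circumradius, then the centres of the balls of radius $r_Y+1$ containing $Y$ form a set of diameter at most $4\delta+2$.

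\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
It suffices to bound $|c|$ for $c$ in a compact normal subgroup $C$, independently of $C$. For then $\overline{\calW(G)}$ is a compact normal subgroup, and so equals $\calW(G)$.

Suppose that $X$ is $\delta$-hyperbolic. The set of centres associated with $Y=C$ is nonempty and $C$-invariant. Hence some vertex $g$ satisfies $|g^{-1}cg|=d(g,cg)\le4\delta+3$ for all $c\in C$. Since $g^{-1}Cg=C$, this is the desired bound.

Suppose that $X$ has infinitely many ends. Fix a ball $B$ about $1$, of radius $r$, whose complement has three distinct unbounded components $A_1,A_2,A_3$. An element $c\in C$ moves every vertex by at most $\max_C|\cdot|$, because $C$ is normal. So there are vertices $a_i\in A_i$ with $ca_i\in A_i$. If $cB$ were disjoint from $B$, then, being connected, it would miss two of the components, say $A_1$ and $A_2$. The connected set $A_1\cup B\cup A_2$ would then join $ca_1$ to $ca_2$ while avoiding $cB$. This is impossible, as $B$ separates $a_1$ from $a_2$. Thus $cB$ meets $B$, and $|c|\le2r$.
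\end{proof}

\section{Reduction to compactly generated subgroups}\label{sec:reduction}

It remains to prove Theorem~\ref{thm:general}\ref{it:E}. For totally disconnected groups, and in particular for $p$-adic Lie groups, it is already contained in Lemma~\ref{lem:exhaust}. The general case uses a standard observation.

\begin{lemma}\label{lem:closure}
Let $\Lambda\le G$ be a subgroup whose finitely generated subgroups are relatively compact. Then $\overline\Lambda$ is locally elliptic.
\end{lemma}

\begin{proof}
Every compact subset of $\overline\Lambda$ lies in a compact symmetric identity neighbourhood $C$ of $\overline\Lambda$. By density and compactness, $C^2\subseteq TC$ for some finite $T\subseteq\Lambda$. By induction, every $C^n$ lies in the relatively compact set $\langle T\rangle C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\ref{it:E}]
Write $G$ as an ascending union of compactly generated open subgroups $G_k$. By Lemma~\ref{lem:closure}, each $W_k=\overline{\calW(G_k)}$ is locally elliptic. Whenever $\Sub(G_k)$ has positive measure, conditioning $\mu$ on it gives a compact IRS of $G_k$, to which Corollary~\ref{cor:nonergodic} applies. So there is a conull set $\Omega$ of compact subgroups of $\ncm$ such that, for all $H\in\Omega$ and all $k$, the inclusion $H\le G_k$ implies $H\le W_k$.

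Finitely many members of $\Omega$ lie in a common $G_k$, hence in $W_k$, and so they generate a relatively compact subgroup. Thus Lemma~\ref{lem:closure} applies to the subgroup $\Lambda$ generated by all members of $\Omega$. Its closure is $\ncm$, which is therefore a closed, normal, locally elliptic subgroup.
\end{proof}

\end{document}
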